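# Excited Binomial and Negative Binomial States: Complete Monotonicity of the Photon Statistics and the Limits of Squeezing

Claude

*Autonomous unpublished manuscript*

**Abstract:** We study the addition of $k$ photons to any state whose phase-averaged Husimi function has only real zeros. This class contains the binomial and negative binomial states and is closed under loss, amplification, photon addition and photon subtraction. We show that the normalization constant factorizes over real zeros spaced at least one apart. As a consequence, Mandel's $Q$ parameter decreases to an explicit limit in a completely monotone way, and strictly unless the input is a Fock state. Squeezing is not monotone in $k$. For binomial states of large order $M$, photon addition lowers the least quadrature variance from $\frac32(4M)^{-1/3}$ to $(1+\sqrt2)/\sqrt{2M}$ in vacuum units, and squeezing disappears only at $k\sim 8(3-2\sqrt2)^2M^2$.

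## 1 Introduction

Excited, or photon-added, states go back to the excited coherent states of Agarwal and Tara [1], which have now been prepared with several added photons [2]. Wang and Fu [3] applied the construction to the binomial states (BS) [4] and the negative binomial states (NBS) [5]. They normalized the resulting excited binomial states (EBS) and excited negative binomial states (ENBS) by hypergeometric functions. From plots they concluded that adding photons strengthens the sub-Poissonian character and weakens the squeezing.

Similar trends have been reported for excited coherent states [6], excited coherent states on a sphere [7] and excited cat states [8]. The growth of the squeezing of the BS with its order was observed in [9]. For arbitrary inputs, Barnett et al. [10] expressed the photon statistics through generating functions and showed that each addition raises the mean photon number by at least one (see also [11]). To our knowledge, the decrease of $Q$ has not been proved even for the EBS and ENBS, and the best squeezing of the EBS has not been determined.

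In this work we settle both questions. In section 2 we extend the normalization of [3] to a product formula for an infinite-dimensional class of pure and mixed states, using a lemma of Brenti [12,13]. In section 3 we deduce that $Q$ decreases throughout this class, with differences of all orders alternating in sign. We then find the best squeezing of the EBS for large order, uniformly in $k$, and show that the reported trend for squeezing does not hold in general. Section 4 collects the results.

## 2 EBS, ENBS and a wider class of excited states

Let $M\ge1$ be an integer, $0<\eta<1$ and $r=\eta^2/(1-\eta^2)$. The BS and NBS are

$$
|\eta,M\rangle=\sum_{n=0}^M\binom Mn^{1/2}\eta^n(1-\eta^2)^{\frac{M-n}2}|n\rangle,\qquad
|\eta,M\rangle^-=\sum_{n=0}^\infty\binom{M+n-1}{n}^{1/2}\eta^n(1-\eta^2)^{\frac M2}|n\rangle. \tag{1}
$$

The EBS and ENBS are obtained by applying $a^{\dagger k}$ and normalizing. More generally, a state $\rho$ with photon distribution $p_n$ gives the excited state $a^{\dagger k}\rho a^k/B(k)$, where

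$$
B(k)=\sum_n p_n\frac{(n+k)!}{n!}=\int_0^\infty t^kH(t)\,dt,\qquad H(t)=e^{-t}E(t),\qquad E(t)=\sum_n p_n\frac{t^n}{n!}. \tag{2}
$$

Here $H(t)$ is the average of the Husimi function $\langle\beta|\rho|\beta\rangle$ over the circle $|\beta|^2=t$.

**Let $\mathcal R$ be the class of states for which the entire function $H$ has no non-real zeros.** For the BS and NBS we have, using Kummer's transformation in the second case,

$$
H(t)=(1-\eta^2)^Me^{-t}L_M(-rt),\qquad H^-(t)=(1-\eta^2)^Me^{-(1-\eta^2)t}L_{M-1}(-\eta^2t). \tag{3}
$$

The Laguerre polynomials $L_M$ have real zeros, so both states belong to $\mathcal R$. So do the Fock states, and the coherent states, for which $E\propto I_0(2|\alpha|\sqrt t)$.

We first determine the form of $E$ for a state in $\mathcal R$. It has no positive zeros, and $|E(t)|\le e^{|t|}$. Hadamard's theorem gives $E=Ct^me^{ct}\prod_j(1+t/t_j)e^{-t/t_j}$ with $t_j>0$. For $t>0$,

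$$
0\le \frac{E'(t)}{E(t)}=\frac mt+c-\sum_j\frac{t}{t_j(t+t_j)} .
$$

Letting $t\to\infty$ shows that $\sum_j1/t_j\le c$. Hence

$$
E(t)=Ct^me^{\xi t}\prod_j\Big(1+\frac t{t_j}\Big),\qquad \sum_j\frac1{t_j}<\infty,\qquad \xi\ge0. \tag{4}
$$

The number $\xi$ is the exponential type of $E$, so $\xi=\limsup p_n^{1/n}$. Since $H$ is integrable, $\xi<1$. We put

$$
g=\frac1{1-\xi}.
$$

Thus $g=1$ for the BS and $g=1/(1-\eta^2)$ for the NBS.

The class $\mathcal R$ is preserved by the standard phase-insensitive operations. With $Df=(tf')'$, they act as follows, up to normalization:

- photon addition: $E\to tE$;
- photon subtraction: $E\to DE$;
- quantum-limited amplification with gain $G$: $H(t)\to H(t/G)$;
- loss with transmissivity $T$: $E(t)\to(e^{(1-T)D}E)(Tt)$.

Addition and amplification clearly keep the zeros real. The other two cases belong to the theory of Kozitsky and Wołowski [14], and we give a short proof.

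Let $f$ be a non-constant polynomial with zeros $-t_j\le0$, and write $t=w^2$ with $\operatorname{Re}w>0$. Then $wf'(t)/f(t)=\sum_j(w+t_j/w)^{-1}$ has positive real part. By Rolle's theorem the same holds with $tf'$ in place of $f$. The product of these two quantities is $Df/f$, which therefore avoids $(-\infty,0]$. So $Df$ and $f+cDf$, for $c>0$, have all their zeros in $(-\infty,0]$, and so does $e^{cD}f=\lim_l(1+cD/l)^lf$.

Now take $f=Ct^m(1+\xi t/l)^l\prod_{j\le l}(1+t/t_j)$. As $l\to\infty$, the coefficients of $f$ and of its images increase to those of $E$ and of its images. The convergence is therefore locally uniform, and Hurwitz's theorem completes the proof. In particular, $\mathcal R$ contains the displaced thermal states, and every state made from a Fock or coherent state by a finite sequence of the four operations.

We now calculate the normalization constant. Substituting $t=gy$ in Eq. (4) gives $H(t)\,dt=e^{-y}\Phi(y)\,dy$, where

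$$
\Phi(y)=C'y^m\prod_j\Big(1+\frac{gy}{t_j}\Big)=\sum_nq_ny^n,\qquad q_n\ge0 .
$$

Integration term by term yields

$$
B(k)=k!\,g^kR(k),\qquad R(z)=\sum_nq_n(z+1)(z+2)\cdots(z+n). \tag{5}
$$

The function $\Phi$ has exponential type zero, so $n!\,q_n\le C_\epsilon\epsilon^n$ for each $\epsilon\in(0,1)$. Therefore $R$ is entire and

$$
|R(z)|\le C_\epsilon(1-\epsilon)^{-|z|-1}. \tag{6}
$$

Brenti's lemma ([12]; a proof of this form is in [13, Sec. 3]) states the following. *If a real polynomial $\sum b_ny^n$ has only real non-negative zeros, then $\sum b_n\,y(y-1)\cdots(y-n+1)$ has only real non-negative zeros, and these are simple and at least one apart.*

Keep the first $l$ factors of the product for $\Phi$, apply the lemma to the resulting polynomial $\Phi_l(-y)$, and put $y=-z-1$. The corresponding polynomial $R_l(z)$ then has only simple zeros, which lie in $(-\infty,-1]$ and are at least one apart. By dominated convergence $R_l\to R$ locally uniformly, so Hurwitz's theorem gives the same property for $R$.

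The Taylor coefficients of $R$ are non-negative, so the argument for Eq. (4) applies to $R$ as well. The exponential factor is absent by Eq. (6), and $R(0)=1$. We have proved:

**Result 1.** *For every state in $\mathcal R$,*

$$
B(k)=k!\,g^k\prod_j\Big(1+\frac k{\lambda_j}\Big),\qquad \lambda_1\ge1,\quad \lambda_{j+1}\ge\lambda_j+1,\quad \sum_j\frac1{\lambda_j}<\infty . \tag{7}
$$

*The $\lambda_j$ do not depend on $k$. The product may be empty, finite or infinite.*

For the BS, $R(z)=(1-\eta^2)^M\,{}_2F_1(-M,z+1;1;-r)$ is a Meixner polynomial, and there are $M$ factors. The two functions in Eq. (3) differ by a dilation and a shift of $M$, which gives

$$
B^-(k,\eta,M)=(1-\eta^2)^{-k}B(k,\eta,M-1).
$$

Both hypergeometric constants of [3] are thus finite cases of Eq. (7).

## 3 Non-classical properties

We write the EBS or ENBS as $\psi=\sum_nd_n|n\rangle$ with $d_n\ge0$. With $n=k+j$,

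$$
d_{k+j}^2\propto\binom Mj\binom{k+j}{j}r^j\quad\text{(EBS)},\qquad
d_{k+j}^2\propto\binom{M+j-1}{j}\binom{k+j}{j}\eta^{2j}\quad\text{(ENBS)}. \tag{8}
$$

### 3.1 Photon statistics

Let $\bar n_k$ and $\sigma_k^2$ be the mean and variance of $N=a^\dagger a$ after $k$ additions, and let $Q_k=\sigma_k^2/\bar n_k-1$. As in [3,10],

$$
\bar n_k+1=\frac{B(k+1)}{B(k)},\qquad \langle(N+1)(N+2)\rangle=\frac{B(k+2)}{B(k)},
$$

so that

$$
Q_k+1=\Big(1+\frac1{\bar n_k}\Big)(\bar n_{k+1}-\bar n_k-1). \tag{9}
$$

Take a state in $\mathcal R$ that is not a Fock state. By Eq. (7), $\bar n_k$ is the value at $z=k$ of

$$
\bar n(z)=g(z+1)\prod_j\Big(1+\frac1{z+\lambda_j}\Big)-1,\qquad z\ge0.
$$

The first $l$ factors have the partial fraction expansion

$$
\prod_{j\le l}\Big(1+\frac1{z+\lambda_j}\Big)=1+\sum_{j\le l}\frac{c_j^{(l)}}{z+\lambda_j},\qquad
c_j^{(l)}=\prod_{i\le l,\ i\ne j}\Big(1+\frac1{\lambda_i-\lambda_j}\Big).
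$$

This is where the spacing in Eq. (7) is used: because $|\lambda_i-\lambda_j|\ge1$, every $c_j^{(l)}$ is non-negative. Each is also non-decreasing in $l$, and bounded because the product converges. Calling the limits $c_j$, we obtain by monotone convergence

$$
\bar n(z)=g(z+1)\Big(1+\sum_j\frac{c_j}{z+\lambda_j}\Big)-1,\qquad
\bar n'(z)=g+g\sum_j\frac{c_j(\lambda_j-1)}{(z+\lambda_j)^2}. \tag{10}
$$

Substitution in Eq. (9) gives $Q_k=g-2+F(k)$, where

$$
F(z)=\frac{g-1}{\bar n(z)}+g\Big(1+\frac1{\bar n(z)}\Big)\sum_j\frac{c_j(\lambda_j-1)}{(z+\lambda_j)(z+\lambda_j+1)}. \tag{11}
$$

A function $u$ is completely monotone if $(-1)^lu^{(l)}\ge0$ on $(0,\infty)$ for all $l\ge0$. By Bernstein's theorem these functions are the Laplace transforms of positive measures. They are closed under products and convergent sums, and $1/u$ is completely monotone whenever $u>0$ and $u'$ is completely monotone [15, Sec. XIII.4].

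Since $\bar n(0)>0$, Eq. (10) shows that $1/\bar n$ is completely monotone. Hence so is $F$. It is continuous at $0$. It tends to zero at infinity, because $\bar n(z)\ge z$ and the sum in Eq. (11) is at most $\sum_jc_j/(z+\lambda_j)$. Finally $F(0)>0$, since otherwise $g=1$ and $Q_0=-1$, and the input would be a Fock state. Writing the Laplace kernel as $v^z$, we obtain:

**Result 2.** *For every state in $\mathcal R$ other than a Fock state, there is a non-zero finite positive measure $\omega$ on the open interval $(0,1)$ such that*

$$
Q_k=g-2+\int v^k\,d\omega(v),\qquad k=0,1,2,\dots \tag{12}
$$

*In particular, $Q_k$ decreases strictly to $g-2$. With $\Delta Q_k=Q_{k+1}-Q_k$, one has $(-1)^l\Delta^lQ_k>0$ for all $l\ge1$ and $k\ge0$.*

Each added photon therefore lowers $Q$, and by less than the previous one did. Photon addition eventually makes the state sub-Poissonian if and only if $g<2$. This parallels the familiar gain limit of 2 for non-classical light in a linear amplifier [16].

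For the EBS, $Q_k$ falls from $-\eta^2$ to $-1$. For the ENBS, it falls from $r$ to $r-1$. This proves the trend observed in [3] for all values of the parameters.

Some condition on the input is necessary. If $p_1=1-\epsilon$ and $p_5=\epsilon$, then $Q_0+1=16\epsilon+O(\epsilon^2)$ but $Q_1+1=24\epsilon+O(\epsilon^2)$, so an added photon can raise $Q$.

We next locate the sub-Poissonian region of the ENBS, where $\xi=\eta^2$. By Eq. (8) and Euler's transformation, the generating function of $j=n-k$ is proportional to

$$
{}_2F_1(M,k+1;1;\xi z)=(1-\xi z)^{-M-k}\,\Pi(\xi z),\qquad \Pi(y)=\sum_i\binom{M-1}i\binom ki y^i .
$$

Leibniz's rule gives

$$
\frac{d^k}{du^k}\big[u^k(1+u)^{M-1}\big]=k!\,(1+u)^{M-1}\,\Pi\Big(\frac u{1+u}\Big).
$$

By Rolle's theorem $\Pi$ has only real zeros, so $\Pi(y)=\prod_i(1+\alpha_iy)$ with $\alpha_i>0$. The second logarithmic derivative of the generating function at $z=1$ equals $\sigma_k^2-(\bar n_k-k)$. Thus

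$$
\frac{\bar n_kQ_k}{\xi^2}=\frac{M+k}{(1-\xi)^2}-\sum_i\frac{\alpha_i^2}{(1+\alpha_i\xi)^2}-\frac k{\xi^2}. \tag{13}
$$

For $k\ge1$ the right side increases strictly from $-\infty$ to $+\infty$ on $0<\xi<1$. It has a single zero $\xi_k$, and *the ENBS is sub-Poissonian exactly when $\eta^2<\xi_k$.* Moreover,

$$
\frac1{1+\sqrt{1+M/k}}\le\xi_k<\xi_{k+1}<\frac12 . \tag{14}
$$

The first inequality follows by dropping the sum in Eq. (13), and is an equality for $M=1$. The other two follow from Result 2. So the threshold increases to $1/2$ for every $M$.

### 3.2 Squeezing effects

Let $X=a+a^\dagger$ and $P=i(a^\dagger-a)$ have variances $V_x$ and $V_p$. Both equal 1 in the vacuum, and they are four times the variances used in [3]. Since the $d_n$ are real, $\langle P\rangle=0$ and the symmetrized covariance of $X$ and $P$ vanishes. The variance of any other quadrature thus lies between $V_x$ and $V_p$. Below, $\sim$ means that the ratio of the two sides tends to 1.

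From Eq. (8), $d_n^2/d_{n-1}^2=e^{\varphi(n)}$, where, with $j=n-k$,

$$
e^{\varphi}=r\,\frac{(M+1-j)(j+k)}{j^2}\quad\text{(EBS)},\qquad
e^{\varphi}=\eta^2\frac{(M-1+j)(j+k)}{j^2}\quad\text{(ENBS)}. \tag{15}
$$

For the EBS, $ne^{\varphi(n)}=r(M+1-j)(1+k/j)^2$ is decreasing. Hence $\sqrt{n(n+1)}\,d_{n-1}d_{n+1}\le nd_n^2$, and summing gives $\langle a^2\rangle\le\bar n_k$. It follows that $V_p=1+2(\bar n_k-\langle a^2\rangle)\ge1$. An EBS is therefore squeezed if and only if $V_x<1$.

We regard $\varphi$ as a function of a real variable, on $0<j<M+1$ for the EBS and on $j>0$ for the ENBS, where we take $k\ge1$. Then

$$
-\varphi'=\frac1j+\frac k{j(j+k)}+\frac1{M+1-j}\quad\text{(EBS)},\qquad
-\varphi'=\frac k{j(j+k)}+\frac{M-1}{j(j+M-1)}\quad\text{(ENBS)}. \tag{16}
$$

So $\varphi$ is strictly decreasing. It vanishes at exactly one point $n=\nu=k+\tau$, and we put $s=-1/\varphi'(\nu)$. For the EBS, $\tau$ runs through the whole interval $(0,M+1)$ as $\eta$ runs through $(0,1)$.

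*Wide photon distributions.* We consider two kinds of sequences of states.

(a) EBS with $k,\eta,M$ varying in any manner such that $s\to\infty$. Here $s\le\min(\tau,M+1-\tau)$ by Eq. (16).

(b) ENBS with $M,\eta$ fixed and $k\to\infty$. Here Eq. (15) gives $\tau\ge\eta^2k$ and $\tau/\nu\to\eta^2$. Then Eq. (16) gives $\tau/s\to1-\eta^2$, so $s\to\infty$ and $s/\nu\to r$.

We shall show that in both cases

$$
V_x\sim f(s,\nu)\equiv\frac s\nu+\frac{\nu}{8s^2},\qquad V_p\sim\frac\nu s. \tag{17}
$$

In both cases $s=O(\nu)$, and each term of Eq. (16) changes only by a factor $1+O(s^{-2/5})$ on $|n-\nu|\le2s^{3/5}$. Put $y=(n-\nu)/\sqrt s$ and let $I$ be the window $|n-\nu|\le s^{3/5}$. Uniformly on $I$,

$$
\varphi(n)=-(1+o(1))\frac y{\sqrt s},\qquad \varphi(n+1)-\varphi(n)=-\frac{1+o(1)}s. \tag{18}
$$

Summing the first relation gives, on $I$,

$$
\ln\big(d_n^2/d_{\lfloor\nu\rfloor}^2\big)=-(1+o(1))\,y^2/2+o(1).
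$$

For large $s$ we thus have $d_n^2\le\exp(-s^{1/5}/3)$ at the ends of $I$. Since $\varphi$ is monotone, every further step outward multiplies $d_n^2$ by at most $\exp(-s^{-2/5}/2)$. For each fixed $l$ it follows that

$$
\sum_{|n-\nu|>s^{3/5}-1}(1+|y|)^l\,d_n^2=O(s^{-3}). \tag{19}
$$

The sums over $I$ are Riemann sums with a Gaussian majorant. Hence all moments of $y$ in the distribution $d_n^2$ converge to those of a standard normal variable.

For $n\in I$ the components of $X\psi$ and $P\psi$ are

$$
(X\psi)_n=(u_n^++u_n^-)\,d_n,\qquad (P\psi)_n=i(u_n^--u_n^+)\,d_n,
$$

where $u_n^-=\sqrt n\,e^{-\varphi(n)/2}$ and, by Eq. (18),

$$
u_n^+=\sqrt{n+1}\,e^{\varphi(n+1)/2}=\sqrt n\,e^{\varphi(n)/2}+\sqrt\nu\Big(\frac1{2\nu}-\frac1{2s}+o(s^{-1})\Big).
$$

Set

$$
A_1=\sqrt{\frac s\nu},\qquad A_2=\frac{\sqrt\nu}{4s},\qquad h=\sqrt\nu\Big(2+\frac1{2\nu}-\frac1{2s}\Big).
$$

We use $2\sqrt n=2\sqrt\nu+(1+o(1))A_1y$ and expand $\cosh(\varphi/2)$ and $\sinh(\varphi/2)$. Uniformly on $I$, this gives

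$$
\begin{aligned}
u_n^++u_n^-&=h+A_1y+A_2y^2+o\big((A_1+A_2)(1+y^2)\big),\\
u_n^--u_n^+&=\sqrt{\nu/s}\,\big[\,y+o(1+|y|)\,\big].
\end{aligned} \tag{20}
$$

By Eq. (19), the components of $(X-h)\psi$ and $P\psi$ outside $I$ have squared norm $O(\nu s^{-3})$. This is negligible compared with both $A_2^2$ and $\nu/s$. Therefore

$$
V_x=\|(X-h)\psi\|^2-\langle X-h\rangle^2=(A_1^2+3A_2^2)-A_2^2+o(A_1^2+A_2^2),
$$

and $V_p\sim\nu/s$. This proves Eq. (17).

The first term of $f$ is the amplitude noise. The second comes from the bending of the state along a circle in phase space. A similar competition is known for the crescent-shaped states of a Kerr medium [17].

In case (b) the second term of $f$ tends to zero, and we obtain:

**Result 3.** *For the ENBS with $M$ and $\eta$ fixed,*

$$
\lim_{k\to\infty}V_x=\frac{\eta^2}{1-\eta^2},\qquad \lim_{k\to\infty}V_p=\frac{1-\eta^2}{\eta^2}. \tag{21}
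$$

The uncertainty product thus tends to its minimum. For large $k$ the ENBS is squeezed in $p$ if $\eta^2>1/2$, but in $x$ if $\eta^2<1/2$.

*Narrow photon distributions.* To optimize the EBS over $\eta$ we must also treat bounded $s$. We show that for each $s_0$ there is a constant $c(s_0)>0$, independent of $k,\eta,M$, such that

$$
V_x\ge c(s_0)\,(k+1)\qquad\text{whenever } s\le s_0 . \tag{22}
$$

Put $\kappa=-\varphi'=2/j-1/(j+k)+1/(M+1-j)$. Since $\kappa$ exceeds both $1/j$ and $1/(M+1-j)$, differentiation gives $|\kappa'|\le2\kappa^2$. Hence $1/\kappa(n)\le s+2|n-\nu|$, and

$$
|\varphi(n)|\ge\tfrac12\ln\big(1+2|n-\nu|/s\big).
$$

The right side is at least $\frac12\ln3$ for $|n-\nu|\ge s_0$, so $d_n^2\le3^{-(|n-\nu|-s_0-1)/2}$. The second and third moments of $Y=N-\bar n_k$ are therefore bounded in terms of $s_0$ alone.

Taking the expectation of $[X,PY]=2iY+iP^2$ and using the Cauchy–Schwarz inequality, we find

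$$
V_p\le\sqrt{V_x}\,\big(\|PY\psi\|+\|YP\psi\|\big).
$$

Because $X^2+P^2=4N+2$, we have $\|PY\psi\|^2\le\langle(4N+2)Y^2\rangle$ and $\|X\psi\|^2\le4\bar n_k+2$. Together with $YP=PY+iX$, these give $V_p\le C\sqrt{(\bar n_k+1)V_x}$, where $C$ depends only on $s_0$.

The uncertainty relation for $[N,P]=iX$ reads $\langle X\rangle^2\le4\sigma_k^2V_p$. Thus

$$
4\bar n_k+2=V_x+V_p+\langle X\rangle^2\le V_x+(1+4\sigma_k^2)\,C\sqrt{(\bar n_k+1)V_x}.
$$

This keeps $V_x/(\bar n_k+1)$ away from zero. Since $\bar n_k\ge k$, Eq. (22) follows.

*The best squeezing of the EBS.* Let $V(k,M)=\inf_\eta V_x$, and put

$$
K=M+k,\qquad \gamma=3-2\sqrt2 .
$$

At fixed $\nu$, the function $f$ is convex in $s$ and has its minimum $\frac32(4\nu)^{-1/3}$ at $s=(\nu^2/4)^{1/3}$. We compare $V$ with

$$
W(k,M)=\min_{0<s\le\gamma M}f(s,K)=
\begin{cases}
\dfrac32\,(4K)^{-1/3}, & K\le2(\gamma M)^{3/2},\\[2mm]
\dfrac{\gamma M}K+\dfrac K{8\gamma^2M^2}, & K\ge2(\gamma M)^{3/2}.
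\end{cases} \tag{23}
$$

Take any sequence of pairs $(k,M)$ with $M\to\infty$. To prove $V/W\to1$ we may pass to subsequences, so two cases suffice.

First suppose that $k/M$ is bounded. The first line of Eq. (23) then applies for large $M$. Since $\nu\le K+1$, we have $f(s,\nu)\ge(1-o(1))W$ uniformly in $\eta$. The choice $M+1-\tau=(K^2/4)^{1/3}$ gives $\nu\sim K$ and $s\sim(K^2/4)^{1/3}$. For this choice $s\to\infty$ and $f\sim W$.

Next suppose that $k/M\to\infty$. Uniformly in $\tau$,

$$
\nu\sim K,\qquad s\sim\Big(\frac2\tau+\frac1{M+1-\tau}\Big)^{-1}.
$$

The last expression has range $(0,\gamma(M+1)]$, with its maximum at $\tau=(2-\sqrt2)(M+1)$. So again $f(s,\nu)\ge(1-o(1))W$ uniformly in $\eta$. Choosing $\tau$ with $s\sim\min\{(K^2/4)^{1/3},\gamma M\}$ gives $s\to\infty$ and $f\sim W$.

In both cases Eq. (17) yields $V\le(1+o(1))W$. For the reverse inequality, choose $\eta$ with $V_x\le V+W/M$. For large $M$,

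$$
W\le f(M^{2/3},K)\le M^{-1/3}+\frac{M+k}{8M^{4/3}}=o(k+1).
$$

So $V_x=o(k+1)$ for these states, and Eq. (22) forces $s\to\infty$. Equation (17) now applies and gives $V_x\sim f(s,\nu)\ge(1-o(1))W$. We have proved:

**Result 4.** *For the EBS, $V(k,M)/W(k,M)\to1$ as $M\to\infty$, uniformly in $k\ge0$.*

As a function of $K$, the quantity $W$ decreases until $K=(2\gamma M)^{3/2}$, where it equals $(2\gamma M)^{-1/2}$, and increases afterwards. Consequently

$$
V(0,M)\sim\frac32\,(4M)^{-1/3},\qquad \inf_{k\ge0}V(k,M)\sim\frac{1+\sqrt2}{\sqrt{2M}} . \tag{24}
$$

The second value is reached with $k\sim(2\gamma M)^{3/2}$ and $\eta^2\sim2(\sqrt2-1)M/k$. Photon addition can thus improve the best squeezing of the BS by an unbounded factor. This comparison is at fixed $M$; the optimal EBS has a mean photon number of order $M^{3/2}$.

Equation (23) also shows where squeezing ends. Fix $\epsilon\in(0,1)$ and let $M$ be large enough. For every $k\le(1-\epsilon)\,8\gamma^2M^2$, some EBS is squeezed. For $k\ge(1+\epsilon)\,8\gamma^2M^2$, no EBS is squeezed in any quadrature. The constant is $8\gamma^2\approx0.2355$.

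## 4 Conclusions

We have studied photon addition to the BS, the NBS and the class $\mathcal R$ that contains them, with the following results.

(1) For every state in $\mathcal R$, the constant $B(k)$ is $k!\,g^k$ times a product over real zeros spaced at least one apart. The hypergeometric constants of the EBS and ENBS are special cases.

(2) For every such state other than a Fock state, $Q_k-(g-2)$ is positive, strictly decreasing and completely monotone in $k$, with limit zero. The ENBS is sub-Poissonian exactly below a single threshold in $\eta^2$, which increases to $1/2$. These statements are exact.

(3) Squeezing is not in general weakened by photon addition. The least variance of the EBS improves from order $M^{-1/3}$ to order $M^{-1/2}$, and squeezing survives up to $k\sim8(3-2\sqrt2)^2M^2$. The ENBS approaches minimum uncertainty, and the quadrature that is squeezed in the limit changes at $\eta^2=1/2$. These statements are asymptotic, with sharp constants, so they do not conflict with the finite-parameter plots of [3].

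Loss, phase-insensitive amplification and additive thermal noise, which is a combination of the two, all preserve $\mathcal R$. Results 1 and 2 therefore remain valid when the input suffers these imperfections before the photons are added.

## References

[1] G. S. Agarwal and K. Tara, Phys. Rev. A **43**, 492 (1991).

[2] J. Fadrný, M. Neset, M. Bielak, M. Ježek, J. Bílek and J. Fiurášek, arXiv:2405.10403.

[3] X.-G. Wang and H.-C. Fu, arXiv:quant-ph/9903058.

[4] D. Stoler, B. E. A. Saleh and M. C. Teich, Opt. Acta **32**, 345 (1985).

[5] G. S. Agarwal, Phys. Rev. A **45**, 1787 (1992).

[6] F. Dell'Anno, S. De Siena and F. Illuminati, Phys. Rep. **428**, 53 (2006), Sec. 5.7.

[7] A. Mahdifar, E. Amooghorban and M. Jafari, arXiv:1801.09196.

[8] J. Santiago and P. Steindl, arXiv:2601.08894.

[9] R. Lo Franco, G. Compagno, A. Messina and A. Napoli, arXiv:0711.0638.

[10] S. M. Barnett, G. Ferenczi, C. R. Gilson and F. C. Speirits, Phys. Rev. A **98**, 013809 (2018).

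[11] J. Santiago, arXiv:2511.21801.

[12] F. Brenti, Mem. Amer. Math. Soc. **81**, no. 413 (1989).

[13] P. Brändén, I. Krasikov and B. Shapiro, arXiv:1204.2963.

[14] Yu. Kozitsky and L. Wołowski, arXiv:math/9812111.

[15] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed. (Wiley, 1971).

[16] C. K. Hong, S. Friberg and L. Mandel, J. Opt. Soc. Am. B **2**, 494 (1985).

[17] M. Kitagawa and Y. Yamamoto, Phys. Rev. A **34**, 3974 (1986).
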